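# Reaching the ultimate limits of optomechanical collapse tests with laser pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that laser pulses can replace any other light in probing a linear mechanical oscillator. Every state produced with non-classical light, recycling or feedback can be obtained from the laser-driven state by local operations and classical communication, with an error that falls as the inverse of the laser amplitude. This holds for the full non-linear radiation pressure interaction and for any noise statistics, including those of the standard collapse models. For Gaussian noise with any spectrum, we derive the largest negativity that any protocol can generate and the exact boundary of separability. For a single pulse, this boundary depends on neither the intensity nor the coupling, and we give a witness that is violated all the way up to it, even with optical loss. Two pulses are enough to approach the longest possible lifetime of the entanglement, without cooling.

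## 1 Introduction

Collapse models predict that spatial superpositions of massive objects decay even in perfect isolation [1–3]. One way to test them is to entangle a mirror with light and to follow the loss of coherence. Most proposals of this kind start from single photons [4–6]. Ho, Lafont, Sangouard and Sekatski [7] showed that a laser pulse can be used instead. Their witness detects entanglement if $n_{\rm th}+\frac12\le 8(g_0\tau\alpha)^2$ and $\sigma\le 2g_0\tau$. Here $n_{\rm th}$ is the thermal occupation, $g_0$ the optomechanical coupling, $\tau$ and $\alpha$ the pulse duration and amplitude, and $\sigma$ the optical phase noise. These conditions are only sufficient, and they leave open whether quantum light could do better.

Several partial answers exist. Without decoherence, entanglement can survive at high temperature [8]. Sufficient criteria are known for noisy qubit–oscillator states [9, 10], and pulsed entanglement has been analysed in the linearized regime [11]. Direkci *et al.* [12] proved that, for linearized dynamics and stationary Gaussian light, the separability boundary is independent of the coupling and is not improved by squeezing. Li, Miki and Chen [13] gave a separability condition for arbitrary initial states, which assumes white noise and is in general only sufficient (see also [14]). Huang, Lami and Wilde [15] showed that bright coherent states are optimal for sensing a classical random phase. To our knowledge, no exact limit is known for arbitrary light interacting non-linearly with a noisy quantum mirror.

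In this work, we derive this limit and show that laser light attains it. We then construct a witness that is tight for a single pulse and uses the same kinds of measurement as Ref. [7]. We draw the consequences for collapse models and replace the constraints of Ref. [7] by exact ones. The proofs are in the Appendix.

## 2 Creating optomechanical entanglement

Consider a mirror of mass $M$ and frequency $\omega_m$. Its position is measured in units of $\sqrt2x_0$, where $x_0=\sqrt{\hbar/2M\omega_m}$. It receives $K$ pulses at fixed times. In the interaction picture, pulse $j$ acts as
$$e^{igN_jq_j},\qquad g=\sqrt2\,g_0\tau ,$$
where $N_j$ is its photon number. The operator $q_j$ is the position that the mirror would have without light, plus any classical optical phase noise divided by $g$. Let $X,P$ be canonical quadratures of the mirror at the final time, and set $Z=(q_1,\dots,q_K,X,P)$.

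We assume that the light is initially uncorrelated with the mirror and its environment. We also assume that the mechanical dynamics is linear, so that the commutators
$$[Z_a,Z_b]=i\Sigma_{ab}\tag{1}$$
are numbers. This allows for damping, baths with memory, modulated traps and random forces with any statistics.

It covers in particular the localization models $\partial_t\langle x|\rho|y\rangle=-\gamma(x-y)\langle x|\rho|y\rangle$ of Refs. [1–3], whose master equation is that of a classical random force [16]. Long pulses are covered too. If $N_j$ is conserved during the pulse, Eq. (1) makes the Magnus series terminate. Then $q_j$ is a time average, and there is an additional Kerr factor $e^{i\chi N_j^2}$ that acts on the light alone.

We call a *protocol* any initial optical state, with any ancillas, together with any operations on the light between the kicks. It may involve loss, measurements, memories, or reflecting the same photons several times. We write $\rho$ for the resulting state of light and mirror. We write $\rho_\alpha$ for the state obtained by sending a fresh coherent state $|\alpha\rangle$, $\alpha>0$, at each of the same times and keeping the reflected pulses.

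**Result 1.** *For every protocol there is an operation $\mathcal L$, consisting of an operation on the light and an outcome-dependent displacement of the mirror, such that*
$$\tfrac12\|\mathcal L(\rho_\alpha)-\rho\|_1\le\epsilon=\frac1\alpha\sum_{j=1}^K\sqrt{\langle(N_j-\bar n_j)^2\rangle}.\tag{2}$$
*The averages refer to the protocol, and the $\bar n_j$ are arbitrary integers. The operation $\mathcal L$ depends only on the protocol, $g$ and $\Sigma$, and not on the mechanical state or the noise. Moreover, if $\rho$ is entangled, then $\rho_\alpha$ is entangled for every $\alpha>0$.*

The idea is to teleport each kick from a stored laser pulse onto the light of the protocol. This combines teleportation simulation [17] with the use of a coherent state as a reference [18]. The kicks do not commute, but Eq. (1) reduces the by-products to phases, which can be corrected causally, and one final displacement.

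Result 1 allows us to optimize over all protocols. Let the state of $Z$ be Gaussian, with symmetrized covariance matrix $V$. Let $\tilde\Sigma$ be $\Sigma$ with the signs of the two entries $\Sigma_{XP}$ and $\Sigma_{PX}$ reversed. Define
$$\mu=\inf\{\ell\ge0:\ \ell V+\tfrac i2\tilde\Sigma\ge0\},\qquad C=V+\tfrac i2\tilde\Sigma .\tag{3}$$
For invertible $V$, $\mu=\frac12\|V^{-1/2}\tilde\Sigma V^{-1/2}\|$. We have $\mu>1$ exactly when the lowest eigenvalue $c_{\min}$ of $C$ is negative. We quantify entanglement by $\mathcal N(\rho)=\|\rho^{T_M}\|_1$, where $T_M$ is transposition on the mirror. The logarithm of $\mathcal N$ is the logarithmic negativity.

**Result 2.** *For Gaussian noise the following holds.*

*(i) For every protocol and every $g$,*
$$\mathcal N(\rho)\le\max(1,\mu),\tag{4}$$
*and $\rho$ is separable if $\mu\le1$.*

*(ii) Laser pulses attain the bound (4) when $g\to0$ at fixed $g\alpha$ and $V$, followed by $g\alpha\to\infty$.*

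*(iii) If $\mu>1$, then $\rho_\alpha$ is entangled for all $\alpha>0$ as soon as $g^2<|c_{\min}|/\|C\|^2$.*

For linearized Gaussian probing, $\mu>1$ is a discrete-time counterpart of the condition of Ref. [12]. Result 2 shows that non-Gaussian light and strong single-photon coupling can neither move this boundary nor exceed the negativity reached by a laser. Part (i) is stable under trace-norm limits. It therefore extends to a continuously driven leaky cavity whenever the evolution is a Trotter limit of kicks and optical operations, with $\mu$ replaced by its supremum over the discretizations.

## 3 Revealing optomechanical entanglement

We now focus on a single pulse, for which no restriction on $g$ is needed. Write $[q,X]=i\kappa_X$ and $[q,P]=i\kappa_P$. For invertible $V$, Eq. (3) gives
$$\mu^2=\frac{{\rm Var}(q+\kappa_PX-\kappa_XP)}{4\det V}.\tag{5}$$

Our witness belongs to the Cauchy–Schwarz family of Ref. [19], with exponential weights. Let $a$ be the optical annihilation operator. For all real $k,h,\lambda$, separable states satisfy
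$$\big|\langle a\,e^{-ikX}\rangle\big|^2\le e^{-\lambda(k+h)}\,\big\langle N e^{-\lambda(P-hN)}\big\rangle\,\big\langle e^{\lambda(P-hN)}\big\rangle .\tag{6}$$
The left side correlates homodyne outcomes with the mechanical position. The right side correlates photon counts with the mechanical momentum.

For a laser pulse detected with efficiency $\eta$, and with $h=g\kappa_P$, we find without approximation
$$\ln\frac{\text{left side}}{\text{right side}}=G-2\alpha^2\big[(1-\eta)(\cosh\lambda h-1)+1-\cos(2\chi-kg\kappa_X)\big],\tag{7}$$
where
$$G=\lambda(k+h)-\lambda^2V_{PP}-{\rm Var}(gq-kX).$$

**Result 3.** *For one pulse, Gaussian noise and any $g>0$, the following are equivalent.*

*(a) Some protocol entangles the light with the mirror.*

*(b) Every laser pulse does.*

*(c) $\mu>1$.*

*(d) For any $\eta>0$ and any $\chi$, all sufficiently weak laser pulses violate (6), for a suitable choice of quadratures and of $k,h,\lambda$.*

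Let us apply this to the setting of Ref. [7]. The mirror starts in a thermal state with variance $v=n_{\rm th}+\frac12$. The kick is instantaneous, damping is negligible, and the phase noise is $s=\sigma^2/g^2$. The mirror then decoheres with $\gamma(x)=\Lambda x^2$ for a time $t$ that is a multiple of half a period. This adds independent noise of variance
$$\nu=2\Lambda x_0^2t$$
to each quadrature.

In the rotating frame, $\kappa_X=0$ and $\kappa_P=1$. The non-zero covariances are $V_{qq}=v+s$, $V_{qX}=v$ and $V_{XX}=V_{PP}=v+\nu$. Hence
$$\boxed{\ \mu^2=\frac{4v+\nu+s}{4(v+\nu)(v\nu+vs+\nu s)}\ }\tag{8}$$
The choice
$$k=g\,\frac{2v+s}{2v+\nu},\qquad \lambda=\frac{k+g}{2(v+\nu)}\tag{9}$$
gives $G=(1-\mu^{-2})(k+g)^2/[4(v+\nu)]$. Without loss, the bracket in Eq. (7) vanishes. The witness is then violated *if and only if* the state is entangled, at every intensity, coupling and temperature.

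Exponential moments are unsuitable for noise with heavy tails, so we also give a second-moment version. It follows from the partially transposed uncertainty relation [20]. Write $ae^{-ikX}=A+iY$ with $A$ and $Y$ Hermitian. Separable states obey
$$4\,{\rm Var}(P-hN)\,\langle Y^2\rangle\ge(k+h)^2\langle A\rangle^2.\tag{10}$$
For $k=h=g$ and $g\ll1$, this reduces to the test of Ref. [7].

Take instead $k$ from (9), optimize $h$, and set $w={\rm Var}(gq-kX)$. For *any* noise distribution with the above variances, inequality (10) is violated whenever
$$\mu^2(1-w)>\Big(1+\frac1{4\eta\alpha^2}\Big)\Big(1+\frac{(1-\eta)g^2\alpha^2}{v+\nu}\Big),\tag{11}$$
with $\mu$ given by (8). Since $w$ is of order $g^2$, this is close to $\mu>1$ over a wide range of intensities.

## 4 Recording the decoherence of the oscillator

Consider two hypotheses with the same $\Sigma$, for example thermal noise with and without a collapse model. Denote the quantities of the second by a prime. The same $\mathcal L$ serves for both, and it cannot increase the trace distance. Eq. (2) therefore gives
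$$\tfrac12\|\rho_\alpha-\rho'_\alpha\|_1\ge\tfrac12\|\rho-\rho'\|_1-\epsilon-\epsilon'.\tag{12}$$
Sufficiently bright laser pulses thus discriminate the hypotheses as well as any protocol, including those of Refs. [4–6]. No Gaussian assumption is involved. This extends the optimality found in Ref. [15] from a classical phase to a quantum mirror with back-action.

For one pulse, the decoherence can be read from the correlations that enter the witnesses. In the absence of phase noise, $X-q$ is the random displacement caused by localization, so that
$$\frac{|\langle a^ne^{-ingX}\rangle|}{\alpha^n}=\xi(n)=\exp\Big[-\int_0^t\gamma(\sqrt2\,ngx_0\sin\omega_mt')\,dt'\Big].\tag{13}$$
These are the coherence factors of Ref. [7], obtained here by post-processing and without a feedback loop.

The shape of $\gamma$ also determines whether entanglement ever disappears. For $\gamma=\Lambda x^2$, it disappears at the finite time where $\mu=1$. For any $\gamma$ with $\gamma''(0)=2\Lambda$, it lasts at least as long as (11) holds. The models of Refs. [1–3] have a bounded $\gamma$, and they behave differently at long times.

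**Result 4.** *If the only noise is localization with a bounded $\gamma$, the state produced by one laser pulse is entangled at all times, for any initial state of the mirror.*

The Gaussian assumption in Result 2 therefore cannot be dropped. It also follows that the mere presence of entanglement cannot refute these models. The comparison must be quantitative, for example through (13).

## 5 Experimental constraints

We now replace the conditions of Ref. [7] one by one, using Eq. (8).

*Intensity and temperature.* For $\nu=s=0$, there is no condition. The witness (6) is violated for every $\alpha$ and every $n_{\rm th}$, whereas Ref. [7] requires $n_{\rm th}+\frac12\le8(g_0\tau\alpha)^2$.

*Phase noise.* For $\nu=0$, entanglement is present if and only if
$$\sigma^2<2(g_0\tau)^2\,\frac{n_{\rm th}+1/2}{n_{\rm th}(n_{\rm th}+1)}.\tag{14}$$
In the ground state, the condition $\sigma\le2g_0\tau$ disappears altogether.

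*Decoherence and readout noise.* For $s=0$, entanglement is present if and only if
$$\frac1\nu-\nu>\frac{n_{\rm th}(n_{\rm th}+1)}{n_{\rm th}+1/2}.\tag{15}$$
An uncorrected readout error $\delta x$ on both quadratures adds $\delta x^2/2x_0^2$ to $\nu$. In the ground state, one can thus tolerate $\delta x^2/x_0^2<2$, compared with about $1.5$ in Ref. [7].

*Pulse duration and loss.* The threshold (5) holds for any duration. In Eq. (7), the Kerr term and the loss only set a maximum intensity.

By Result 3, no other light and no other measurement can relax (14) or (15) with a single pulse. More pulses do help, as they do in pulsed precooling [11, 21]. For any number of pulses, with $\nu$ counted from the last one, $\mu\le\max(1,1/\nu)$. This recovers the known entanglement-breaking point $\nu=1$ [22].

Two pulses nearly reach this point. Let them be a quarter of a period apart, with independent phase noises, and set $\nu'=\pi\Lambda x_0^2/\omega_m$. Then $\mu\ge[(\nu+s)(\nu+\nu'+s)]^{-1/2}$. At finite coupling, $\rho_\alpha$ is entangled for every $\alpha$ if
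$$\big(e^{g^2(\nu+s)}-1\big)\big(e^{g^2(\nu+\nu'+s)}-1\big)<4\sin^2(g^2/2).\tag{16}$$
Neither condition involves $n_{\rm th}$.

## 6 Experimental feasibility

We evaluate these formulas for the device of Ref. [7], which has $\omega_m=2\pi\times20$ kHz and $g^2\approx9.6\times10^{-7}$. We set $s=0$ and treat the kicks as instantaneous. A bath at $T=20$ mK and a quality factor $Q_m=1.5\times10^7$ give $\nu/t=k_BT/\hbar Q_m\approx175\ {\rm s}^{-1}$.

For $n_{\rm th}=34$, Ref. [7] needs about $9\times10^6$ photons. With $10^4$ photons and $\eta=0.5$, Eq. (11) shows that (10) is violated whenever $\mu^2>1.0002$. The price is statistical. The relative violation is then below $6\times10^{-4}$, which calls for millions of runs and a matching calibration.

At this occupation, Eq. (15) requires $\nu<0.029$. No single-pulse protocol therefore preserves entanglement beyond six half-periods, or $0.15$ ms. Without precooling, $n_{\rm th}\approx2\times10^4$, and none preserves it for even one half-period.

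With two lossless laser pulses and no precooling, Eq. (16) guarantees entanglement up to $\nu=0.998$, or about $5.7$ ms. No protocol can go beyond $\nu=1$.

## Conclusion

For a linear mirror, the laser-driven state contains all the entanglement, and all the information about collapse models, that light can provide. For Gaussian noise, the single number $\mu$ gives both the separability boundary and the maximal negativity. For one pulse, the witness (6) reaches this boundary.

These results have limits. The optimality concerns unrestricted brightness and lossless storage of the laser pulses, so quantum light may still be better at a fixed photon number. The operation $\mathcal L$ is demanding and is meant as a proof device. Anharmonic mirrors, and dissipative collapse models that violate Eq. (1), are not covered.

## Appendix

### A. Proof of Result 1

We treat two kinds of probe together. A probe has a variable $f$, is prepared in a wave function $c(f)$, and acts as $e^{ifq_j}$. For a laser pulse, $f=gn\in g\mathbb Z$ and the amplitudes are $c_n=e^{-\alpha^2/2}\alpha^n/\sqrt{n!}$, with $c_n=0$ for $n<0$. In Appendix B, $f$ is a real variable. Integrals stand for sums in the discrete case. Kerr factors are optical unitaries and are absorbed into the optical operations.

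Let $|\Omega\rangle$ purify the mirror and its environment. Set $W(f)=e^{if_Kq_K}\cdots e^{if_1q_1}$ and $c(f)=\prod_jc(f_j)$. The $K$ probes produce the state $\int df\,c(f)|f\rangle W(f)|\Omega\rangle$. Eq. (1) implies
$$W(y+f)=e^{-i\sum_{j>l}f_j\Sigma_{jl}y_l}\,W(y)W(f),\qquad W(y)^\dagger Z_aW(y)=Z_a+\sum_jy_j\Sigma_{ja}.\tag{A1}$$

Dilate the optical operations of the protocol to unitaries $U_j$, and let $\Pi_{j,n}$ project on $N_j=n$. Then $\rho$ is a reduced state of
$$|\Psi\rangle=\sum_n|\psi_n\rangle W(gn)|\Omega\rangle,\qquad|\psi_n\rangle=U_K\Pi_{K,n_K}\cdots U_1\Pi_{1,n_1}|\psi\rangle .$$
A feedback force conditioned on optical records adds nothing new. By the same reordering as in (A1), it amounts to phase shifts of later pulses and a final conditional displacement.

**The operation $\mathcal L$.** Once the probes have been reflected, run the protocol away from the mirror. In place of kick $j$, do the following.

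1. Measure $f_j-gN_j$ and discard probe $j$. The Kraus operators are $M_{y_j}=\sum_n\langle gn+y_j|\otimes\Pi_{j,n}$, and they satisfy $\int dy_j\,M_{y_j}^\dagger M_{y_j}=1$.
2. Apply $\exp(igN_j\sum_{l<j}\Sigma_{jl}y_l)$. This involves only earlier outcomes.

By (A1), the outcomes $y$ leave the vector
$$W(y)\sum_nc(y+gn)|\psi_n\rangle W(gn)|\Omega\rangle .$$
On the final state of the mirror, $W(y)$ acts as a known displacement, which we undo. The output of $\mathcal L$ is therefore a reduced state of
$$|\Phi\rangle=\int dy\,|y\rangle\sum_nc(y+gn)|\psi_n\rangle W(gn)|\Omega\rangle .$$

**The error.** The vector $|\Phi\rangle$ describes the original protocol with one addition: at step $j$, a spectator in the state $c$ is translated by $-gN_j$. Replace these controlled translations by the fixed translations $-g\bar n_j$, one at a time, starting from $j=1$. At the end, the spectators factor out and $|\Psi\rangle$ remains.

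At the $j$th replacement, the state entering step $j$ is that of the original protocol, and all later operations are unitary. The vector thus changes in norm by
$$\big\langle\|c(\cdot+gN_j)-c(\cdot+g\bar n_j)\|^2\big\rangle^{1/2}\le d\,\big\langle(N_j-\bar n_j)^2\big\rangle^{1/2},\qquad d=\|c(\cdot+g)-c\|.\tag{A2}$$
For a laser pulse, $c_{n-1}=c_n\sqrt n/\alpha$, so
$$d^2=\sum_nc_n^2\Big(1-\frac{\sqrt n}\alpha\Big)^2\le\sum_nc_n^2\Big(1-\frac n{\alpha^2}\Big)^2=\frac1{\alpha^2}.$$
The trace distance is at most the distance between purifications, which proves (2). If $N_j$ has infinite variance, the left side of (A2) still vanishes as $d\to0$, by dominated convergence.

**Arbitrary intensity.** Suppose that $\rho_\alpha$ is separable. Apply the bounded optical filter $\sum_{n_j\le L}(\prod_jc_{n_j})^{-1}|\psi_n\rangle\langle n|$. It preserves separability and yields a truncation of $|\Psi\rangle$, which converges to $|\Psi\rangle$ as $L\to\infty$. The set of separable states is closed, so $\rho$ is separable. ∎

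### B. Proof of Result 2(i) and (ii)

We use two known facts about a Gaussian state of $K+1$ modes, one of which is the mirror. Let $\Gamma$ be its covariance matrix, and $\tilde J$ its symplectic form with the mirror block reversed.

- The state is separable if and only if $\Gamma+\frac i2\tilde J\ge0$ [23].
- At most one partially transposed symplectic eigenvalue $\tilde\nu$ lies below $\frac12$ [24], and $\mathcal N=\max(1,1/2\tilde\nu)$ [25]. Equivalently, $\mathcal N$ is the least $\ell\ge1$ with $\ell\Gamma+\frac i2\tilde J\ge0$.

Take continuous probes with $c(f)\propto e^{-f^2/4\Delta^2}$ and conjugate momenta $\pi_j$. They produce a Gaussian state $\varrho_\Delta$. The interaction leaves $f$ unchanged. It maps $\pi_j$ to $\pi_j+q_j$, and $R=(X,P)$ to $R$, up to terms linear in $f$.

Complex linear combinations of the output quadratures are thus in one-to-one correspondence with the operators $u\cdot f+b\cdot\pi+z\cdot Z$, where $z=(b,\beta)$ and $\beta$ is the coefficient of the output mirror quadratures. Reversing the mirror block changes only the $\beta$–$\beta$ term of the commutator form, and so turns $\Sigma$ into $\tilde\Sigma$. The Hermitian form of $\ell\Gamma+\frac i2\tilde J$ is therefore
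$$\Big[\ell\Delta^2|u|^2+\frac{\ell|b|^2}{4\Delta^2}-{\rm Im}(u^\dagger b)\Big]+z^\dagger\big(\ell V+\tfrac i2\tilde\Sigma\big)z.\tag{B1}$$

The bracket is non-negative for $\ell\ge1$. Hence $\mathcal N(\varrho_\Delta)\le\max(1,\mu)$, and $\varrho_\Delta$ is separable if $\mu\le1$. Conversely, let $1\le\ell<\mu$. Choose $z$ so that the last term is negative, and set $u=0$. Then (B1) is negative for large $\Delta$. It follows that $\mathcal N(\varrho_\Delta)\to\max(1,\mu)$ as $\Delta\to\infty$.

**Part (i).** For these probes, $d\le g\|c'\|=g/2\Delta$. Appendix A then gives $\mathcal L(\varrho_\Delta)\to\rho$ in trace norm. The map $\mathcal L$ preserves separability. It also does not increase $\mathcal N$, since conjugating it by $T_M$ gives another channel. Finally, $\mathcal N$ is lower semicontinuous, being a supremum of expectation values of bounded operators. This proves (i).

**Part (ii).** Set $\alpha=\Delta/g$ and $f_j=g(n_j-\lfloor\alpha^2\rfloor)$. By (A1), removing the offset is a local unitary. Map $|n_j\rangle$ isometrically to the normalized indicator function of $[f_j,f_j+g)$.

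As $g\to0$, the local limit theorem for the Poisson distribution and Scheffé's lemma show that the laser wave function converges in $L^2$ to the Gaussian one. The map $f\mapsto W(f)|\Omega\rangle$ is continuous and bounded, so the joint state converges to $\varrho_\Delta$. Thus $\liminf_{g\to0}\mathcal N(\rho_{\Delta/g})\ge\mathcal N(\varrho_\Delta)$. Letting $\Delta\to\infty$ and using (i) proves (ii). ∎

### C. Proof of Result 2(iii) and of the lifetime bounds

Take a finite list of vectors $r_a=(gn_a,\beta_a)$ with $n_a\in\mathbb N^K$ and $\beta_a\in\mathbb R^2$. For a product state, the matrix
$$\big\langle\,|n_a\rangle\langle n_b|\otimes e^{i\beta_b\cdot R}e^{-i\beta_a\cdot R}\big\rangle$$
is an entrywise product of two positive semidefinite matrices. It is therefore positive semidefinite for all separable states.

For $\rho_\alpha$, this matrix equals $\langle W(gn_a)^\dagger e^{i\beta_b\cdot R}e^{-i\beta_a\cdot R}W(gn_b)\rangle$ multiplied by the laser amplitudes. For centred Gaussian variables,
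$$\Big\langle\prod_je^{iB_j}\Big\rangle=\exp\Big(-\tfrac12\sum_j\langle B_j^2\rangle-\sum_{j<l}\langle B_jB_l\rangle\Big).$$
The matrix thus takes the form $d_ad_b^*\exp(r_a^TCr_b)$ with $d_a\ne0$.

A common shift of the $r_a$ only changes the $d_a$, so we may allow $n_a\in\mathbb Z^K$. Add the vector $r=0$ to the list and take the Schur complement. Separability of $\rho_\alpha$ then implies
$$\big[\exp(r_a^TCr_b)-1\big]_{ab}\ge0.\tag{C1}$$

**Part (iii).** Choose the $r_a$ to be $g$ times the unit vectors. The matrix (C1) is then $g^2C+E$. The operator norm is submultiplicative under entrywise products, so $\|E\|\le e^x-1-x$ with $x=g^2\|C\|$. The hypothesis gives $x<1$, and hence $\|E\|\le x^2<g^2|c_{\min}|$. Thus (C1) fails. ∎

**Two pulses.** In the rotating frame, $X-q_2$ and $P+q_1$ contain only noise. They commute and are uncorrelated, with variances $\nu+s$ and $\nu+\nu'+s$. Replacing $\Sigma$ by $\tilde\Sigma$ changes their commutator from $0$ to $-2i$. Restricting (3) to these two variables gives the stated lower bound on $\mu$. Using $g$ times their coefficient vectors in (C1) gives (16).

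**Any number of pulses.** Write $V=V_0+\nu\mathbb 1_R$, where $V_0$ omits the noise added after the last pulse. Let $\Sigma_R$ be the mirror block of $\Sigma$. Then
$$\ell V+\tfrac i2\tilde\Sigma=\big(\ell V_0+\tfrac i2\Sigma\big)+\big(\ell\nu\mathbb 1_R-i\Sigma_R\big).$$
Both terms are positive semidefinite for $\ell\ge\max(1,1/\nu)$.

### D. Proof of Result 3 and of the witnesses

**Eq. (5).** Write $\tilde\Sigma_{ab}=\sum_c\varepsilon_{abc}e_c$ with $e=(-1,-\kappa_P,\kappa_X)$. The eigenvalues of $iV^{-1/2}\tilde\Sigma V^{-1/2}$ are $0$ and $\pm(e^TVe/\det V)^{1/2}$, which gives (5).

**Inequality (6).** For pure states $\sum_nu_n|n\rangle$ of the light and $\phi(p)$ of the mirror, the Cauchy–Schwarz inequality gives
$$|\langle a\rangle|^2=\Big|\sum_n\sqrt{n+1}\,u_n^*u_{n+1}\Big|^2\le e^{-\lambda h}\langle Ne^{\lambda hN}\rangle\langle e^{-\lambda hN}\rangle,$$
$$|\langle e^{-ikX}\rangle|^2=\Big|\int dp\,\phi^*(p)\phi(p+k)\Big|^2\le e^{-\lambda k}\langle e^{-\lambda P}\rangle\langle e^{\lambda P}\rangle .$$
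Their product is (6) for product states. A further use of Cauchy–Schwarz extends it to mixtures.

**Eq. (7).** The kick shifts $X$ by $g\kappa_XN$ and $P$ by $g\kappa_PN$. In terms of the free operators, the left side of (6) is
$$\eta\alpha^2\,\Big|\sum_nc_n^2e^{in(2\chi-kg\kappa_X)}\Big|^2\,\big|\langle e^{-ikX}e^{igq}\rangle\big|^2=\eta\alpha^2\,e^{-2\alpha^2[1-\cos(2\chi-kg\kappa_X)]}\,e^{-{\rm Var}(gq-kX)}.$$
The numbers $N_d$ and $N_l$ of detected and lost photons are independent Poisson variables, with means $\eta\alpha^2$ and $(1-\eta)\alpha^2$. For $h=g\kappa_P$, the measured combination $P_{\rm out}-hN_d$ equals $P+hN_l$. The right side of (6) is thus
$$\eta\alpha^2\exp\big[-\lambda(k+h)+\lambda^2V_{PP}+2(1-\eta)\alpha^2(\cosh\lambda h-1)\big].$$
The ratio gives (7).

**The equivalences.** Expanding the quadratic form shows that $G=-z^\dagger Cz$ for $z=(g,-k,i\lambda)$.

Suppose that $\mu>1$, and pick $z$ with $z^\dagger Cz<0$. The mirror block of $C$ is positive semidefinite by the uncertainty relation. The $q$ component of $z$ is therefore non-zero, and we scale it to $g$. Then $z\cdot Z=gq+L_1+iL_2$, where $L_1$ and $L_2$ are real linear forms in $X$ and $P$.

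After an arbitrarily small perturbation, $L_1$ and $L_2$ are linearly independent. They can then be written as $-kX$ and $\lambda P$ for a new canonical pair. For this pair $G>0$, so (7) is positive for all small $\alpha$. This proves (c)⇒(d).

The implications (d)⇒(a) and (b)⇒(a) are immediate. Result 1 gives (a)⇒(b), and Result 2 gives (a)⇒(c). ∎

**Inequalities (10) and (11).** We have $[P+hN,Y]=i(k+h)A$. The partial transpose of a separable state is a state, and partial transposition reverses $P$ while leaving $A$ and $Y$ unchanged. The uncertainty relation for $P+hN$ and $Y$ in that state is (10).

Let $\varphi=gq-kX$, with its mean removed. Set $\bar N=\eta\alpha^2$ and $V'=v+\nu+(1-\eta)g^2\alpha^2$. For any noise distribution,
$$\langle Y^2\rangle=\tfrac14+\bar N\langle\sin^2\varphi\rangle\le\tfrac14+\bar Nw,\qquad\langle A\rangle^2=\bar N\langle\cos\varphi\rangle^2\ge\bar N(1-w),$$
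$${\rm Var}(P_{\rm out}-hN_d)=V'+(h-g)^2\bar N .$$
Choose $h=g+V'/[\bar N(k+g)]$. Then
$$\frac{(k+h)^2}{{\rm Var}(P_{\rm out}-hN_d)}=\frac{(k+g)^2}{V'}+\frac1{\bar N},$$
and (10) is violated if
$$(1-w)\,\frac{(k+g)^2}{4V'w}>1+\frac1{4\bar N}.$$
We have $w=(g-k)^2v+g^2s+k^2\nu$. For the value of $k$ in (9), substitution gives $(k+g)^2/[4(v+\nu)w]=\mu^2$. This yields (11), as well as the value of $G$ quoted after (9).

### E. Proof of Result 4

By the Cauchy–Schwarz inequality, separable states satisfy
$$\big|\big\langle|0\rangle\langle n|\otimes B\big\rangle\big|^2\le\big\langle|0\rangle\langle0|\otimes B^\dagger B\big\rangle\,\big\langle|n\rangle\langle n|\big\rangle$$
for every bounded mirror operator $B$. Work in the rotating frame, where $X=q+\delta$ and $\delta$ is a classical random variable. Take $B=\Pi\,e^{-ignX}$, where $\Pi$ projects on $|P|\le L$. For $\rho_\alpha$, the laser amplitudes cancel and the inequality becomes
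$$\big|\langle\Pi\,e^{-ign\delta}\rangle\big|^2\le\Pr(|P-gn|\le L),$$
with both sides evaluated in the absence of light.

Since $\Pi$ commutes with $\delta$, Eq. (13) gives
$$\big|\langle\Pi\,e^{-ign\delta}\rangle\big|\ge\xi(n)-\Pr(|P|>L)\ge e^{-t\sup\gamma}-\Pr(|P|>L).$$
Fix $L$ so that this lower bound is positive. It does not depend on $n$, whereas $\Pr(|P-gn|\le L)\to0$ as $n\to\infty$. The separability inequality therefore fails for large $n$. ∎
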